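\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
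\DeclareMathOperator{\diag}{diag}

\title{Sharp bounds for second Galois cohomology via determinants of Iwasawa operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a $p$-adic Galois representation of a number field $K$ with values in $\GSp_{2g}$, $g\ge2$, and cyclotomic multiplier, for instance the Tate module of an abelian variety. For the irreducible representations $V_{\lambda,s}$ of $\GSp_{2g}$ whose central weight $s$ avoids a finite set, we prove that
\[
\dim H^2(G_{K,\Sigma},V_{\lambda,s})\ll \frac{\dim V_{\lambda,s}}{1+\ell(\lambda)},
\]
where $\ell(\lambda)$ is the \emph{second smallest} Dynkin label of $\lambda$. This strengthens the main theorem of Zehavi's work on the Chabauty--Kim dimension inequality. For $g=2$ it saves a full factor $\|\lambda\|$ on the entire dominant chamber, which is optimal in this generality. The proof rests on a uniform lower bound for the Dieudonn\'e determinant of a matrix of $p$-adic differential operators. We also show that the $n$-th graded piece $L_n$ of the unipotent fundamental group of a projective hyperbolic curve satisfies $\dim H^2(G_{K,\Sigma},L_n)\ll n^{-1/2}\dim L_n$.
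\end{abstract}

\tableofcontents

\section{Introduction}
Fix a number field $K$, a prime $p$, and a finite set $\Sigma$ of places of $K$ containing those above $p$ and $\infty$. Let $G_{K,\Sigma}$ be the largest quotient of the absolute Galois group of $K$ which is unramified outside $\Sigma$. Let $g\ge2$, and let
\[
\rho:G_{K,\Sigma}\to\GSp_{2g}(\Qp)
\]
be a continuous homomorphism whose multiplier is the cyclotomic character. The basic example is the Tate module of a polarized abelian variety with good reduction outside $\Sigma$.

For a dominant weight $\lambda=(\lambda_1\ge\dots\ge\lambda_g\ge0)$, let $V_\lambda$ be the corresponding irreducible representation of $\Sp_{2g}$ over $\Qp$. For an integer $s\equiv\sum\lambda_i\pmod 2$, let $V_{\lambda,s}$ be its extension to $\GSp_{2g}$ on which a scalar $z$ acts by $z^s$. It is a Galois module through $\rho$. Put
\[
d_\lambda:=\dim V_\lambda,\qquad \|\lambda\|^2:=\sum_i\lambda_i^2,\qquad D:=2g^2+g.
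\]
The Dynkin labels of $\lambda$ are $a_i:=\lambda_i-\lambda_{i+1}$ for $1\le i\le g$, where $\lambda_{g+1}=0$. They measure the distances from $\lambda$ to the walls of the dominant chamber. We denote the second smallest label, counted with multiplicity, by
\[
\ell(\lambda):=\max_i\,\min_{j\ne i}\,a_j .
\]

\begin{theorem}[Main theorem]\label{thm:main}
There is a finite set $E\subset\Z$, containing no even integer $\ge4$, such that for every $\lambda$ and every $s\notin E$,
\[
\dim H^2(G_{K,\Sigma},V_{\lambda,s})\ll\frac{d_\lambda}{1+\ell(\lambda)}.
\]
The implied constant depends only on $K$, $\Sigma$ and $\rho$.
\end{theorem}

When $g=2$ the second smallest label is the largest one, and $\ell(\lambda)\ge\|\lambda\|/3$. Hence:

\begin{corollary}\label{cor:genus2}
If $g=2$, then for every $\lambda$ and every $s\notin E$,
\begin{equation}\label{eq:optimal}
\dim H^2(G_{K,\Sigma},V_{\lambda,s})\ll\frac{d_\lambda}{1+\|\lambda\|}.
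\end{equation}
\end{corollary}

For the class of representations $\rho$ considered here, the right-hand side of~\eqref{eq:optimal} cannot be lowered along any sequence of weights, even after enlarging $E$; see Proposition~\ref{prop:optimal}. We prove Theorem~\ref{thm:main} in \S\ref{ssec:main-proof}, and outline the argument in \S\ref{ssec:ideas}.

\subsection{Motivation and further results}
Kim~\cite{Ki} conjectured that, in large depth, the Selmer scheme of a hyperbolic curve has smaller dimension than its local counterpart. The obstacle is the second Galois cohomology of the graded pieces of the fundamental group. Coates and Kim~\cite{CK} bounded such groups for curves with CM Jacobian by commutative Iwasawa theory. They worked with a metabelian quotient, and Martin~\cite{Mar} treated the whole fundamental group of these curves. Zehavi~\cite{Ze} removed the CM hypothesis and proved Kim's inequality for projective curves over $\Q$. The main theorem of that paper concerns a principally polarized abelian variety over $\Q$ and an odd prime of good reduction. It states that, outside finitely many $s$,
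\begin{equation}\label{eq:zehavi}
\dim H^2(G_{\Q,\Sigma},V_{\lambda,s})\ll\min\Big\{d_\lambda,\ \frac{N^{2g^2-1}}{d_\lambda}\Big\},\qquad N:=1+\|\lambda\|.
\end{equation}
Its proof combines the method of Fu~\cite{Fu}, developed for products of $\mathrm{SL}_2$, with the faithfulness theorem of Ardakov and Wadsley~\cite{AW}.

To compare the bounds, let $a$ be the smallest label and $\ell=\ell(\lambda)$. Weyl's formula gives $d_\lambda\ll(1+a)(1+\ell)N^{g^2-2}$, so
\[
\frac{N^{2g^2-1}}{d_\lambda}\gg\frac{N^3}{(1+a)^2(1+\ell)}\cdot\frac{d_\lambda}{1+\ell}.
\]
Thus Theorem~\ref{thm:main} implies~\eqref{eq:zehavi}, and it improves on the second entry there by an unbounded factor as soon as $a=o(N)$. For $g=2$, the estimate~\eqref{eq:zehavi} saves nothing when $a\le\sqrt N$. For the $k$-th symmetric power of the Tate module of an abelian surface, it gives $O(k^3)$, whereas~\eqref{eq:optimal} gives $O(k^2)$.

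In the parallel problem for the cohomology of subgroups of semisimple groups, Guerrero S\'anchez and Jaikin-Zapirain~\cite{GJ} proposed an error term governed by the smallest coordinate of the highest weight. The point of Theorem~\ref{thm:main} is that the smallest label plays no role: it may stay bounded, or grow at any rate. For weights on a wall, Mann~\cite{Man} proved a qualitative statement, the faithfulness of generalised Verma modules.

We also sharpen the estimate which enters the Chabauty--Kim method. Let $C/K$ be a smooth projective geometrically connected curve of genus $g\ge2$ with good reduction outside $\Sigma$. Let $L_n$ be the $n$-th graded piece of the descending central series of its $\Qp$-pro-unipotent geometric fundamental group, and put $b_n:=\dim L_n$.

\begin{theorem}\label{thm:Ln}
For all $n\ge1$, one has $\dim H^2(G_{K,\Sigma},L_n)\ll b_n\,n^{-1/2}$.
\end{theorem}

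The saving in~\cite{Ze} is $n^{-1/(D+1)}$, which is $n^{-1/11}$ in genus two. This gain is more elementary than Theorem~\ref{thm:main}: it comes from an exponential tail bound for the highest weights occurring in $L_n$.

\paragraph{What is not proved.}
One would like~\eqref{eq:optimal} for every $g$. For $g\ge3$ we obtain it only when all labels but one are comparable to $\|\lambda\|$. Remark~\ref{rem:limit} explains where the argument stops. Also, the example in Proposition~\ref{prop:optimal} does not come from an abelian variety; for those, see Remark~\ref{rem:abelian}.

\subsection{Proof Ideas}\label{ssec:ideas}
\textbf{Step I.} As in~\cite{CK,Ze}, we reduce to bounding the kernel on $V_\lambda$ of a nonzero $\delta\in\Zp[[H]]$, where $H$ is a congruence subgroup of $\Sp_{2g}(\Zp)$.

\textbf{Step II.} The simple root with the smallest label $a$ makes the flag variety a $\mathbb P^1$-bundle. We realize $V_\lambda$ in polynomials in coordinates $x$ on the base and $y$ on the fibre, of degree at most $a$ in $y$. Then $\delta$ acts by a differential operator $\pi(\delta)$ of infinite order. It also acts by a matrix $\Pi(\delta)$ of size $a+1$, whose entries differentiate only in $x$. The main task is to prove that
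\[
|\det\Pi(\delta)|\ge p^{-O(a+1)}
\]
for a Gauss norm on differential operators. It is easy to control all but boundedly many singular values of $\Pi(\delta)$. The remaining ones could be superexponentially small in $a$. Let $\nu$ be the number of such values.

\textbf{Step III.} We rewrite $\delta$ as a matrix over the Iwasawa algebra of a subgroup of index $n$. The resulting operators converge on a larger polydisc. An Artin--Schreier computation shows that twisting by a character of order $p$ becomes an isometry at the boundary of the old polydisc. It follows that the $n$-th root of the determinant can only increase, and that $\nu$ is multiplied by exactly $n$.

\textbf{Step IV.} Iwasawa operators have norm at most one on each of these polydiscs. A Jensen-type estimate then shows that, for a deep enough subgroup, fewer than $n$ singular values are superexponentially small. Hence $n\nu<n$, and $\nu=0$.

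\textbf{Step V.} The determinant bound forces the annihilator of $\Ker\delta$ to contain an operator whose leading monomial has degree $O(a+1)$ and does not involve $\partial/\partial y$. A count of standard monomials finishes the proof.

Gauss norms on differential operators, and the appearance of Artin--Schreier equations at the radius of convergence of the exponential, belong to Dwork's theory; see~\cite{Ke}. Lemma~\ref{lem:harnack} is a $p$-adic relative of the regularity theorem of Sato and Kashiwara~\cite{SK} for determinants of differential operators. The commutative model for Step III is the character variety of Schneider and Teitelbaum~\cite{ST}.

\subsection{Plan of Paper}
\begin{itemize}
\item In \S\ref{sec:reduction} we pass from Galois cohomology to Iwasawa operators.
\item In \S\ref{sec:kernels} we bound the kernels of these operators, and deduce Theorem~\ref{thm:main}.
\item In \S\ref{sec:characters} we show that~\eqref{eq:optimal} is optimal, and prove Theorem~\ref{thm:Ln}.
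\end{itemize}

\section{Reduction to kernels of Iwasawa operators}\label{sec:reduction}
This section is a variant of~\cite[\S2]{Ze}, in two parts.
\begin{enumerate}
\item In \S\ref{ssec:module} we bound $H^2$ by a sum of dimensions of kernels.
\item In \S\ref{ssec:central} we remove the central variable, uniformly in $s$.
\end{enumerate}

\subsection{The Iwasawa module}\label{ssec:module}
Let $H(n)$ be the kernel of $\Sp_{2g}(\Zp)\to\Sp_{2g}(\Z/p^n)$. Put $H:=H(4)$, and let $Z$ be the group of scalars in $1+p^4\Zp$. Then $H\times Z$ is a uniform subgroup of $\GSp_{2g}(\Zp)$. Extracting a square root of the multiplier shows that it contains every element congruent to $1$ modulo $p^5$. Let $K'/K$ be the fixed field of the preimage of these elements under $\rho$. Thus $\rho(G_{K',\Sigma})\subseteq H\times Z$. The field $K'$ contains $\mu_{p^5}$, so it is totally imaginary.

We use three standard results.
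\begin{itemize}
\item The group $G_{K',\Sigma}$ has $p$-cohomological dimension at most $2$, and its cohomology with finite $p$-primary coefficients is finite~\cite[\S8.3]{NSW}.
\item For every totally imaginary finite extension $K''/K$ and every $k\ge2$, the group $H^2(G_{K'',\Sigma},\Zp(k))$ is finite. This is Soul\'e's theorem~\cite{So}; see~\cite[\S VI.8]{We} for an account including $p=2$.
\item The Iwasawa algebra of a compact $p$-adic analytic group is noetherian on both sides, and that of a uniform group is a domain~\cite{La,DDMS}.
\end{itemize}

\begin{proposition}\label{prop:reduction}
Let $\Gamma$ be the image of a continuous homomorphism $G_{K',\Sigma}\to H\times Z$, and let $k\ge2$. There are finitely many nonzero $\delta_i\in\Zp[[\Gamma]]$ such that every continuous finite dimensional $\Qp$-representation $W$ of $\Gamma$ satisfies
\[
\dim H^2(G_{K',\Sigma},W(k))\le\sum_i\dim\Ker\delta_i|_W.
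\]
\end{proposition}

\begin{proof}
The ring $\Omega:=\Zp[[\Gamma]]$ is a local noetherian domain. By the first result above, the functor $M\mapsto H^2(G_{K',\Sigma},M(k))$ is right exact on finitely generated left $\Omega$-modules. It is therefore $X\otimes_\Omega-$, where $X:=H^2(G_{K',\Sigma},\Omega(k))$. The right module $X$ is compact and $X\otimes_\Omega\Fp$ is finite, so $X$ is finitely generated.

Suppose that $X$ is not torsion. Then it has a nonzero map to the skew field of fractions of $\Omega$, and, after clearing denominators, a nonzero map to $\Omega$. For some open normal $\Gamma'\subseteq\Gamma$, the composite $X\to\Zp[\Gamma/\Gamma']$ is nonzero. But it factors through $X\otimes_\Omega\Zp[\Gamma/\Gamma']$, which is finite by Shapiro's lemma and Soul\'e's theorem. This is a contradiction.

Choose generators $x_i$ of $X$ and nonzero $\delta_i$ with $x_i\delta_i=0$. Then $X\otimes_\Omega W$ is a quotient of $\bigoplus_iW/\delta_iW$.
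\end{proof}

\subsection{Specializing the central variable}\label{ssec:central}
For $\delta\in\Zp[[H\times Z]]$, let $\delta(s)\in\Zp[[H]]$ be its specialization at the character $z\mapsto z^s$ of $Z$. Thus $\delta$ acts on $V_{\lambda,s}$ as $\delta(s)$ acts on $V_\lambda$.

\begin{lemma}\label{lem:central}
Let $\delta\ne0$. There is an open normal subgroup $H'\subseteq H$ such that, for all but finitely many $s$, some $\Qp^\times$-multiple of $\delta(s)$ lies in $\Zp[[H]]$ and has nonzero image in $\Fp[H/H']$.
\end{lemma}

\begin{proof}
For each $H'$, consider the ideal of $\Zp[[Z]]\cong\Zp[[T]]$ generated by the coefficients of the image of $\delta$ in $\Zp[[Z]][H/H']$. These ideals grow as $H'$ shrinks. Choose $H'$ at which they have stabilized, to an ideal $\mathfrak a\ne0$. By Weierstrass preparation, for all but finitely many $s$ the specialization of $\mathfrak a$ is a nonzero ideal $p^e\Zp$. Then $p^{-e}\delta(s)$ has the required properties.
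\end{proof}

\section{Kernels of Iwasawa operators near a wall}\label{sec:kernels}
The aim of this section is the following estimate.

\begin{theorem}[The kernel bound]\label{thm:kernel}
Let $H'\subseteq H$ be an open normal subgroup. For every $\delta\in\Zp[[H]]$ with nonzero image in $\Fp[H/H']$, and every $\lambda$,
\[
\dim\Ker\delta|_{V_\lambda}\ll_{g,p,H'}\frac{d_\lambda}{1+\ell(\lambda)}.
\]
\end{theorem}

We proceed as follows.
\begin{enumerate}
\item In \S\ref{ssec:operators} we prove two lemmas on matrices of differential operators.
\item In \S\ref{ssec:cell} we let Iwasawa algebras act on the big cell.
\item In \S\ref{ssec:crossing} we compare two consecutive levels.
\item In \S\ref{ssec:det} we prove the determinant bound.
\item In \S\ref{ssec:count} and \S\ref{ssec:main-proof} we deduce Theorems~\ref{thm:kernel} and~\ref{thm:main}.
\end{enumerate}

\subsection{Matrices of differential operators}\label{ssec:operators}
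\subsubsection{Singular values}
Let $Q$ be a skew field with a non-archimedean absolute value. Vectors are rows, subspaces are left subspaces, and vectors and matrices carry the maximum norm. Dieudonn\'e's determinant~\cite{Di} gives a multiplicative function $|\det|$ on square matrices. On a triangular matrix it is the product of the absolute values of the diagonal entries.

Let $A$ be of size $n$. Gaussian elimination, with a pivot of largest absolute value at each stage, gives $A=U\Delta U'$ with $\Delta$ diagonal and $U^{\pm1},U'^{\pm1}$ of norm one. The absolute values $s_1\ge\dots\ge s_n$ of the diagonal entries of $\Delta$ are the \emph{singular values} of $A$. They have the following properties.
\begin{itemize}
\item[(S1)] One has $s_i\ge c$ if and only if $\|vA\|\ge c\|v\|$ on some subspace of dimension $i$. Hence $s_i$ is continuous in $A$, and does not increase on passing to a submatrix. Conjugation by $S$ changes it by a factor of at most $\|S\|\|S^{-1}\|$.
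\item[(S2)] The product $s_1\cdots s_i$ is the largest value of $|\det|$ on the $i\times i$ submatrices of $A$.
\end{itemize}
Indeed, (S1) is immediate for $\Delta$. It gives one inequality in (S2), and the rows and columns of the first $i$ pivots give equality. Singular values do not change under an isometric extension of $Q$.

For $\|A\|\le1$ and $j\ge0$, put
\[
t_j(A):=-\log_p(s_1\cdots s_{n-j})\in[0,\infty],
\]
with $t_j(A)=0$ for $j\ge n$. Here $\log_p$ is the real logarithm to base $p$. Then $|\det A|=p^{-t_0(A)}\le s_n$, and
\begin{equation}\label{eq:sum}
t_j(A\oplus A')=\min_{i+i'=j}\big(t_i(A)+t_{i'}(A')\big).
\end{equation}

\subsubsection{Gauss norms}
Put $m:=g^2-1$. Let $\cO:=\Zp[\zeta_p]$ and $\varpi:=\zeta_p-1$, so that $|\varpi|=p^{-1/(p-1)}$. Let $F$ be the completion of $\Qp(\zeta_p)(x_1,\dots,x_m,y)$ for the Gauss norm. It has uniformizer $\varpi$ and residue field $\overline F=\Fp(x,y)$. The derivations $\partial_0:=\partial/\partial y$ and $\partial_i:=\partial/\partial x_i$ have norm at most one on $F$. For $\beta\in\Z_{\ge0}^m$ we write $\partial^\beta=\partial_1^{\beta_1}\cdots\partial_m^{\beta_m}$.

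A \emph{radius} will always be a rational power of $p$ which is at least $p$. For a tuple of radii $\mathbf r=(r_0,\dots,r_m)$, let $\cD_{\mathbf r}$ be the completion of the ring of differential operators $F[\partial_0,\dots,\partial_m]$ for the norm
\[
\Big|\sum f_{\beta,j}\,\partial^\beta\partial_0^j\Big|_{\mathbf r}:=\max|f_{\beta,j}|\,r_1^{\beta_1}\cdots r_m^{\beta_m}r_0^j.
\]
Write $u*v$ for the product of two such series computed as if the $\partial_i$ commuted with $F$. Leibniz's rule gives
\begin{equation}\label{eq:leibniz}
|uv-u*v|_{\mathbf r}\le p^{-1}|u|_{\mathbf r}|v|_{\mathbf r}.
\end{equation}
So the norm is multiplicative, and the associated graded ring is a commutative polynomial ring over $\overline F[\varpi^{\pm1}]$. As the norm is discrete and complete, $\cD_{\mathbf r}$ is a noetherian domain. The norm extends to its skew field of fractions, where we compute singular values.

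We write $\cD_{r,r'}$ when $r_1=\dots=r_m=r$ and $r_0=r'$. We abbreviate $\cD_r:=\cD_{r,p}$, with norm $|\cdot|_r$ and invariants $t_j(A,r)$. Let $\cE_r\subset\cD_r$ be the subring of series not involving $\partial_0$. It is also a noetherian domain.

\begin{lemma}[Change of radius]\label{lem:harnack}
Let $r\le r^+<R$ be radii, and let $A$ be a square matrix over the unit ball of $\cD_R$. Then, for every $j$,
\[
t_j(A,r^+)\le t_j(A,r)\le\Big(\frac{\log(R/r)}{\log(R/r^+)}\Big)^m\,t_j(A,r^+).
\]
\end{lemma}

\begin{proof}
By (S2), we may assume $j=0$. By continuity of $|\det|$, we may assume that the entries have finite order. We may also assume that $A$ is invertible over the skew field of fractions of $F[\partial_0,\dots,\partial_m]$, as otherwise all terms are infinite.

Fix $1\le i\le m$. Let $Q_i$ be the skew field generated by $F$ and the derivations other than $\partial_i$. The ring $Q_i[\partial_i]$ has a division algorithm, so elementary row operations over it make $A$ triangular. Let $\sum_nc_n\partial_i^n$, with $c_n\in Q_i$, be the product of the diagonal entries. Clearing denominators on the left, we find that
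\[
|\det A|_{\mathbf r}=\max_n|c_n|_{\mathbf r}\,r_i^n,
\]
where $|c_n|_{\mathbf r}$ does not depend on $r_i$. Thus $-\log|\det A|_{\mathbf r}$ is nonincreasing and concave in each $\log r_i$. It is nonnegative when $r_0=p$ and $r_1,\dots,r_m\le R$. Raising one $r_i$ from $r$ to $r^+$ therefore multiplies it by a number between $\log(R/r^+)/\log(R/r)$ and $1$. Do this for $i=1,\dots,m$ in turn.
\end{proof}

\subsubsection{Truncation in the variable \texorpdfstring{$y$}{y}}
The ring $\cD_r$ acts continuously on $F$, and an operator is determined by its values on polynomials. For $a\ge0$, the left ideal $I_a:=\cD_r\partial_0^{a+1}$ consists of the operators which kill every polynomial of degree at most $a$ in $y$. Both statements follow by applying an operator to the monomial given by one of its minimal exponents.

The quotient $\cD_r/I_a$ is a free left $\cE_r$-module, with orthonormal basis $(p\partial_0)^j$, $0\le j\le a$. Suppose that $A$ is an $n\times n$ matrix whose entries $u$ satisfy $I_au\subseteq I_a$. Right multiplication by $A$ on $(\cD_r/I_a)^n$ is then given by a matrix $A_{[a]}$ over $\cE_r$, of size $n(a+1)$, with $\|A_{[a]}\|_r\le\|A\|_r$.

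\begin{lemma}[Jensen estimate]\label{lem:jensen}
Let $A$ be as above, and let $b\ge2$ be an integer. Suppose that the entries of $A$ lie in the unit ball of $\cD_{r,p^b}$, and that $t_0(A,r)\le M<\infty$. Then at most $M/(b-1)$ singular values of $A_{[a]}$ are smaller than $p^{-M}$.
\end{lemma}

\begin{proof}
Unlabelled norms are those of $\cD_r$. Truncate $A$ to a matrix $A'$ over $\cE_r[\partial_0]$ with $\|A-A'\|_{r,p^b}<p^{-M}$. Since $\|vA\|\ge p^{-M}\|v\|$, we have $\|vA'\|=\|vA\|$ for all $v$. Hence $|\det A'|\ge p^{-M}$, while $|\det A'|_{r,p^b}\le1$.

Let $Q$ be the skew field of fractions of $\cE_r$, and put $\cR:=Q[\partial_0]$. Elementary row operations over $\cR$ make $A'$ upper triangular, with nonzero diagonal entries $P_1,\dots,P_n$. Let $e_i$ be the largest degree of a term of $P_i$ which has norm $|P_i|$. Then $|P_i|_{r,p^b}\ge p^{(b-1)e_i}|P_i|$. Taking the product over $i$ gives
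\[
e:=\sum_ie_i\le M/(b-1).
\]

\textbf{Division.} Let $Y\subset\cR^n$ be the $Q$-subspace of vectors whose $i$-th entry has degree less than $e_i$, for each $i$. It has dimension $e$. We claim that $\cR^nA'+Y$ is dense in $\cR^n$. By triangularity and descending induction on $i$, it suffices to show that $\cR P_i+\cR_{<e_i}$ is dense in $\cR$.

Write $P_i=P'+P''$, where $P'$ is the part of degree at most $e_i$. Then $|P''|=\theta|P_i|$ with $\theta<1$. The leading term of $P'$ attains its norm, so dividing any $u\in\cR$ by $P'$ gives $u=vP'+u'$ with $\deg u'<e_i$ and $|vP'|\le|u|$. Thus $|u-vP_i-u'|\le\theta|u|$. Iteration proves the claim.

\textbf{Conclusion.} Approximate each vector of the standard orthonormal basis of $(\cR_{\le a})^n$ by an element of $\cR^nA'+Y$, with error less than one. Extending $Q$-linearly, we obtain linear maps $u\mapsto v_u\in\cR^n$ and $u\mapsto y_u\in Y$ with
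\[
\|u-v_uA'-y_u\|<\|u\|\qquad(u\ne0).
\]
Let $u\ne0$ satisfy $y_u=0$. Then $\|v_u\|\le p^M\|u\|$, and hence $\|u-v_uA\|<\|u\|$. Clear denominators on the left and discard the terms of degree greater than $a$ in $\partial_0$. This gives $\|u-\bar v_uA_{[a]}\|<\|u\|$, where $\bar v_u$ is the truncation of $v_u$. Consequently
\[
\|\bar v_uA_{[a]}\|=\|u\|\ge p^{-M}\|\bar v_u\|.
\]
In particular $u\mapsto\bar v_u$ is injective on $\{y_u=0\}$, so its image has codimension at most $e$. Now apply (S1).
\end{proof}

\subsection{The action on the big cell}\label{ssec:cell}
Fix a simple root $\alpha$ of $\Sp_{2g}$. Given $\lambda$, put
\[
a:=\langle\lambda,\alpha^\vee\rangle,\qquad w:=a+1.
\]
Let $\mathbf B$ be the Borel subgroup belonging to the negative roots, and let $\mathbf P\supset\mathbf B$ be the minimal parabolic subgroup containing the root subgroup $u_\alpha(y)$. Let $u(x)$ be the product, in a fixed order, of the root subgroups of the other $m$ positive roots. All of these are defined over $\Zp$. As $g\ge2$, the subgroup $\mathbf P$ is proper.

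By the Borel--Weil theorem, $V_\lambda$ is the space of regular functions $f$ on $\Sp_{2g}$ with $f(\mathsf bh)=\lambda(\mathsf b)f(h)$ for $\mathsf b\in\mathbf B$, under right translation. Evaluation at $u_\alpha(y)u(x)$ embeds it in $\Qp[x,y]$. In the same way, evaluation at $u_\alpha(y)$ identifies $\mathrm{Ind}_{\mathbf B}^{\mathbf P}\lambda$ with the polynomials in $y$ of degree at most $a$. In particular, every element of $V_\lambda$ has degree at most $a$ in $y$.

Let $\gamma\in H(n)$ with $n\ge4$. Over the ring $\Zp\langle x,y\rangle$ of restricted power series, we can write
\begin{equation}\label{eq:cell}
u(x)\gamma=\mathsf p\,u(x\gamma),\qquad u_\alpha(y)\mathsf p=\mathsf b\,u_\alpha(y'),
\end{equation}
with $\mathsf p\in\mathbf P$ and $\mathsf b\in\mathbf B$. Here $\mathsf p$ and $x\gamma$ depend only on $x$, and $(\mathsf p,\mathsf b,x\gamma,y')\equiv(1,1,x,y)$ modulo $p^n$. Indeed, $u(x)\gamma u(x)^{-1}$ and $u_\alpha(y)\mathsf pu_\alpha(y)^{-1}$ are congruent to the identity, so they lie in the relevant open cells. The map $x\mapsto x\gamma$ is a right action of $H$ on the unit polydisc. By Taylor's formula, $\gamma$ acts on $V_\lambda$ through $\pi(\gamma):=c_\gamma\tau_\gamma$, where
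\[
c_\gamma:=\lambda(\mathsf b)\sum_{j\ge0}\frac{(y'-y)^j}{j!}\,\partial_0^j,\qquad
\tau_\gamma:=\sum_\beta\frac{(x\gamma-x)^\beta}{\beta!}\,\partial^\beta.
\]

We filter $H$ by its action on $x$. For $k\ge4$, set
\[
H_k:=\{\gamma\in H:x\gamma\equiv x\bmod p^k\},\qquad \Omega_k:=\cO[[H_k]],\qquad R_k:=p^k|\varpi|.
\]
The $H_k$ are open normal subgroups of $H_4=H$. Their intersection acts trivially on $\mathbf P\backslash\Sp_{2g}$, so it lies in $\{\pm1\}\cap H=\{1\}$. By compactness, \emph{every open subgroup of $H$ contains some $H_k$}.

Suppose that $H_k\subseteq H(n)$, that $r<R_k$, and that $r'<R_n$. Since $|j!|\ge|\varpi|^{j-1}$ for $j\ge1$, both series converge in $\cD_{r,r'}$ for $\gamma\in H_k$, and
\[
|\tau_\gamma-1|_{r,r'}\le p^{-k}r<1,\qquad |c_\gamma-1|_{r,r'}\le p^{-n}r'<1.
\]
Testing on restricted power series shows that $\tau$ and $\pi$ are group homomorphisms. The same estimates for smaller subgroups show that they are continuous. Thus:
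\begin{equation}\label{eq:bounded}
\text{$\pi$ extends to a continuous homomorphism from $\Omega_k$ to the unit ball of $\cD_{r,r'}$.}
\end{equation}
This holds for every $\lambda$, and the choice $r'=p$ is always allowed.

By~\eqref{eq:cell}, the operator $c_\gamma$ acts on polynomials of degree at most $a$ in $y$ as $\mathsf p$ acts on $\mathrm{Ind}_{\mathbf B}^{\mathbf P}\lambda$. So $\pi(\gamma)$ preserves this bound on the degree, and $I_a\pi(\gamma)\subseteq I_a$. We obtain a second homomorphism
\[
\Pi(\epsilon):=\pi(\epsilon)_{[a]}\qquad(\epsilon\in\Omega_k),
\]
with values in $w\times w$ matrices over the unit ball of $\cE_r$. Since $\tau_\gamma$ commutes with $\partial_0$, the entries of $\Pi(\gamma)$ lie in $F\tau_\gamma$. We apply $\pi$ and $\Pi$ entrywise to matrices over $\Omega_k$.

\subsection{Crossing a radius of convergence}\label{ssec:crossing}
Fix $k\ge4$. For $\gamma\in H_k$, consider the linear form in variables $\xi_1,\dots,\xi_m$ given by
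\[
\phi_\gamma:=\sum_{i=1}^mp^{-k}(x\gamma-x)_i\,\xi_i.
\]
Its reduction $\overline\phi_\gamma$ is additive in $\gamma$, and vanishes exactly when $\gamma\in H_{k+1}$. Thus $H_k/H_{k+1}$ is an $\Fp$-vector space. Let $q_k$ be its order, and let $\gamma_1,\dots,\gamma_e$ lift a basis. The forms $\overline\phi_{\gamma_i}$ are linearly independent over $\Fp$. In what follows, $\chi$ ranges over the characters $H_k/H_{k+1}\to\mu_p$.

On the ring $\bigcap_{r<R_k}\cD_r$, put $|u|_{R_k}:=\lim_{r\uparrow R_k}|u|_r$. This is a multiplicative norm on the subring where it is finite, and it extends the norm of $\cD_{R_k}$.

\begin{proposition}\label{prop:crossing}
The sum $\cA_k:=\sum_{\gamma\in H_k}\cD_{R_k}\tau_\gamma$ is a left noetherian domain on which $|\cdot|_{R_k}$ is finite. For each $\chi$ there is a ring automorphism $u\mapsto u^\chi$ of $\cA_k$ which multiplies $\cD_{R_k}\tau_\gamma$ by $\chi(\gamma)$. It satisfies
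\[
|u^\chi|_{R_k}=|u|_{R_k}.
\]
\end{proposition}

\begin{proof}
Conjugation by $\tau_\gamma$ acts isometrically on $F$ and fixes $\partial_0$. It sends each other $\partial_i$ to a combination of $\partial_1,\dots,\partial_m$ with integral coefficients. Hence it preserves $\cD_{R_k}$, and $\cA_k$ is a subring of the domain $\cD_p$. For $\gamma\in H_{k+1}$, the operator $\tau_\gamma$ is a unit of $\cD_{R_k}$. So $\cA_k$ is generated as a left $\cD_{R_k}$-module by the products
\[
\tau_{\gamma_1}^{n_1}\cdots\tau_{\gamma_e}^{n_e},\qquad 0\le n_i<p,
\]
and it is left noetherian.

\textbf{Reduction.} The operators $\xi_0:=p\partial_0$ and $\xi_i:=p^k\varpi^{-1}\partial_i$, for $i\ge1$, have norm one at $R_k$. An operator with $|u|_{R_k}\le1$ is a power series in them with integral coefficients, and so has a reduction $\overline u\in\overline F[[\xi_0,\dots,\xi_m]]$. By~\eqref{eq:leibniz}, reduction is a ring homomorphism. As $F$ is discretely valued, $|u|_{R_k}=1$ if and only if $\overline u\ne0$.

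The power series representing $\tau_\gamma$ is $\exp(\varpi\phi_\gamma)$. For $n\ge1$, the number $\varpi^{n-1}/n!$ is integral, and it is a unit precisely when $n$ is a power of $p$. In that case it is congruent to $1$, since both $\varpi^{n-1}$ and $n!$ are $(-p)^{(n-1)/(p-1)}$ times an element of $1+\varpi\cO$. Therefore $z_i:=(\tau_{\gamma_i}-1)/\varpi$ has norm at most one, and
\[
\overline z_i=\sum_{j\ge0}\overline\phi_{\gamma_i}^{\,p^j},\qquad \overline z_i-\overline z_i^{\,p}=\overline\phi_{\gamma_i}.
\]

\textbf{Independence.} A nonzero linear form is not of the shape $h-h^p$ with $h\in\overline F(\xi_0,\dots,\xi_m)$: the degree of $h-h^p$ is either nonpositive or divisible by $p$. By Artin--Schreier theory, the $\overline z_i$ generate an extension of $\overline F(\xi_0,\dots,\xi_m)$ of degree $p^e$. Elements of the unit ball of $\cD_{R_k}$ reduce to polynomials. Hence, for $u_{\mathbf n}\in\cD_{R_k}$,
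\begin{equation}\label{eq:orthonormal}
\Big|\sum_{0\le n_i<p}u_{\mathbf n}\,z_1^{n_1}\cdots z_e^{n_e}\Big|_{R_k}=\max_{\mathbf n}|u_{\mathbf n}|_{R_k}.
\end{equation}

In particular, the $p^e$ generators above form a basis. So $\cA_k$ is graded by $H_k/H_{k+1}$, which gives the automorphisms $u\mapsto u^\chi$. Finally,
\[
z_i^\chi=\chi(\gamma_i)z_i+\frac{\chi(\gamma_i)-1}{\varpi}\in\cO z_i+\cO.
\]
Thus~\eqref{eq:orthonormal} gives $|u^\chi|_{R_k}\le|u|_{R_k}$. Applying this to $\chi^{-1}$ gives equality.
\end{proof}

Let $\epsilon\mapsto\epsilon^\chi$ also denote the automorphism of $\Omega_k$ sending $\gamma$ to $\chi(\gamma)\gamma$. Choose coset representatives $h_1=1,h_2,\dots,h_{q_k}$ for $H_k/H_{k+1}$. They form a basis of $\Omega_k$ over $\Omega_{k+1}$. To a square matrix $\epsilon$ over $\Omega_k$, attach the block matrix $\epsilon^+=(\epsilon_{ij})$ over $\Omega_{k+1}$ defined by
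\begin{equation}\label{eq:plus}
h_i\epsilon=\sum_j\epsilon_{ij}h_j.
\end{equation}
For $\Theta\in\{\pi,\Pi\}$, the description of $\Theta(h_j)$ in \S\ref{ssec:cell} shows that $\Theta(\epsilon)$ has entries in the unit ball of $\cA_k$, and that $\Theta(\epsilon^\chi)=\Theta(\epsilon)^\chi$. Working in the skew field of fractions of $\cA_k$, we may now define $t_j(\Theta(\epsilon),r)$ also at $r=R_k$.

\begin{corollary}\label{cor:crossing}
Let $\epsilon$ be a square matrix over $\Omega_k$, let $\Theta\in\{\pi,\Pi\}$, and let $j\ge0$.
\begin{enumerate}
\item[(a)] The function $t_j(\Theta(\epsilon),r)$ is nonincreasing for $p\le r\le R_k$.
\item[(b)] One has $t_j(\Theta(\epsilon^\chi),R_k)=t_j(\Theta(\epsilon),R_k)$ for every $\chi$.
\item[(c)] The matrices $\Theta(\epsilon^+)$ and $\bigoplus_\chi\Theta(\epsilon^\chi)$ are conjugate by a matrix $S$ over $\cA_k$ with $\|S\|_r\|S^{-1}\|_r\le q_k$ for $p\le r\le R_k$. In particular,
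\[
t_0(\Theta(\epsilon^+),r)=\sum_\chi t_0(\Theta(\epsilon^\chi),r).
\]
\item[(d)] One has $t_j(\Theta(\epsilon^+),p)\le\kappa_k\,t_j(\Theta(\epsilon^+),R_k)$, where $\kappa_k$ depends only on $g$, $p$ and $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
The Dieudonn\'e determinant of an invertible matrix over the skew field of fractions of $\cA_k$ is represented by a fraction $u^{-1}v$ with $u,v\in\cA_k$. Its norm at $r$ therefore tends to its norm at $R_k$. With (S2) and Lemma~\ref{lem:harnack}, this gives (a). Part (b) follows from Proposition~\ref{prop:crossing}.

Twisting~\eqref{eq:plus} gives $\chi(h_i)h_i\epsilon^\chi=\sum_j\epsilon_{ij}\chi(h_j)h_j$. So the block matrix $(\chi(h_i)h_i)_{i,\chi}$ intertwines $\bigoplus_\chi\epsilon^\chi$ and $\epsilon^+$. By orthogonality of characters, its inverse has entries in $q_k^{-1}\Omega_k$. This proves (c).

For (d), apply Lemma~\ref{lem:harnack} with $R=p^{1/2}R_k$. This is permitted by~\eqref{eq:bounded}, because $\epsilon^+$ has entries in $\Omega_{k+1}$ and $R<R_{k+1}$.
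\end{proof}

\subsection{The determinant bound}\label{ssec:det}
Until the end of \S\ref{ssec:count}, $\delta$ is as in Theorem~\ref{thm:kernel}. The constants $C_0,C_1,C_2$ depend only on $g$, $p$, $H'$ and $\alpha$. We start with a uniform form of faithfulness; compare~\cite{AW}.

\begin{proposition}\label{prop:faithful}
There is an integer $C_0$ such that $|\pi(\delta)|_p\ge p^{-C_0}$ for all $\lambda$ and $\delta$.
\end{proposition}

\begin{proof}
Choose $l$ with $H_l\subseteq H'$. We show, by descending induction on $k\le l$, that $t_0(\pi(\epsilon),p)$ is uniformly bounded as $\lambda$ varies and $\epsilon$ ranges over the elements of $\Zp[[H_k]]$ with nonzero image in $\Fp[H_k/H_l]$. The case $k=4$ is the proposition. For $k=l$, such an $\epsilon$ is a unit, so $|\pi(\epsilon)|_p=1$.

Let $k<l$, and write $\epsilon=\sum_j\epsilon_{1j}h_j$. Some $\epsilon_{1j}$ satisfies the hypothesis at level $k+1$. We have $\epsilon_{1j}h_j=q_k^{-1}\sum_\chi\chi(h_j)^{-1}\epsilon^\chi$. Hence Corollary~\ref{cor:crossing}(a),(b) give
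\[
t_0(\pi(\epsilon),R_k)\le t_0(\pi(\epsilon_{1j}),p)+\log_pq_k.
\]
By parts (b), (c) and (d) of the same corollary,
\[
t_0(\pi(\epsilon),p)\le t_0(\pi(\epsilon^+),p)\le\kappa_k\,t_0(\pi(\epsilon^+),R_k)=\kappa_kq_k\,t_0(\pi(\epsilon),R_k).
\]
This completes the induction.
\end{proof}

\begin{proposition}[The determinant bound]\label{prop:det}
There is a constant $C_1$ such that $|\det\Pi(\delta)|_p\ge p^{-C_1w}$ for all $\lambda$ and $\delta$.
\end{proposition}

\begin{proof}
Suppose not. Choose a sequence of pairs $(\lambda,\delta)$ along which $t_0(\Pi(\delta),p)/w$ tends to $\infty$, the value $\infty$ being allowed. Fix a nonprincipal ultrafilter on the index set; all limits below are taken along it. Let $\epsilon$ be a sequence of square matrices of fixed size over $\Omega_k$, indexed by the same set. For $p\le r\le R_k$, define
\[
\nu(\epsilon,r):=\inf\Big\{j\in\Z_{\ge0}:\ \lim\frac{t_j(\Pi(\epsilon),r)}{w}<\infty\Big\}\in\Z_{\ge0}\cup\{\infty\}.
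\]
By assumption $\nu(\delta,p)\ge1$. By Corollary~\ref{cor:crossing}(a), $\nu(\epsilon,r)$ is nonincreasing in $r$.

\textbf{Multiplicativity.} We claim that
\begin{equation}\label{eq:mult}
\nu(\epsilon^+,p)=\nu(\epsilon^+,R_k),\qquad\text{and}\qquad \nu(\epsilon^+,p)=q_k\,\nu(\epsilon,p)\ \text{ if }\nu(\epsilon^+,p)<\infty.
\end{equation}
The first equality follows from Corollary~\ref{cor:crossing}(d). The conjugation in Corollary~\ref{cor:crossing}(c) changes $t_j$ by $O(w)$. So~\eqref{eq:sum} gives $\nu(\epsilon^+,r)=\sum_\chi\nu(\epsilon^\chi,r)$ for $p\le r\le R_k$. Therefore
\[
\sum_\chi\nu(\epsilon^\chi,p)=\nu(\epsilon^+,p)=\sum_\chi\nu(\epsilon^\chi,R_k).
\]
Each term on the left is at least the corresponding term on the right. If the sums are finite, they agree term by term. The terms on the right are all equal, by Corollary~\ref{cor:crossing}(b). Hence so are those on the left, which proves~\eqref{eq:mult}.

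\textbf{A deep level.} Put $b:=C_0+2$, and choose $k\ge4$ with $H_{k+1}\subseteq H(b+2)$. Define $\delta_4:=\delta$ and $\delta_{i+1}:=\delta_i^+$. Then $\delta_{k+1}$ is a matrix over $\Omega_{k+1}$ of size $n:=q_4\cdots q_k$. By Corollary~\ref{cor:crossing}(b),(c),
\[
t_0(\pi(\delta_{i+1}),R_i)=q_i\,t_0(\pi(\delta_i),R_i).
\]
Alternating this identity with Corollary~\ref{cor:crossing}(a), and using Proposition~\ref{prop:faithful}, we obtain
\[
t_0(\pi(\delta_{k+1}),R_k)\le n\,t_0(\pi(\delta),p)\le nC_0.
\]
Since $p^b<R_{b+2}$, the entries of $\pi(\delta_{k+1})$ lie in the unit ball of $\cD_{R_k,p^b}$, by~\eqref{eq:bounded}. Lemma~\ref{lem:jensen} shows that, at radius $R_k$, at most $nC_0/(C_0+1)<n$ singular values of $\Pi(\delta_{k+1})$ are smaller than $p^{-nC_0}$. Thus $t_{n-1}(\Pi(\delta_{k+1}),R_k)\le n^2C_0w$, and $\nu(\delta_{k+1},R_k)\le n-1$.

Applying~\eqref{eq:mult} at the levels $k,k-1,\dots,4$, we find that
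\[
n\,\nu(\delta,p)=\nu(\delta_{k+1},p)\le n-1.
\]
This contradicts $\nu(\delta,p)\ge1$.
\end{proof}

\subsection{Proof of the kernel bound}\label{ssec:count}
Put $\cK:=\Ker\delta|_{V_\lambda}$, and let $J\subseteq\cD_p$ be its annihilator. This is a closed left ideal containing $\pi(\delta)$ and $I_a$.

Regard $F\otimes V_\lambda$ as a space of polynomials over $F$ in new variables $X_1,\dots,X_m,Y$. The operator $\partial^\beta\partial_0^j$ defines the functional on it which evaluates the corresponding derivative at $(X,Y)=(x,y)$. These functionals separate polynomials. Hence $\cD_p/J\cong\Hom_{\Qp}(\cK,F)$.

The operators $\mathbf e_{\beta,j}:=p^{|\beta|+j}\partial^\beta\partial_0^j$ form an orthonormal basis of $\cD_p$, and its unit ball reduces to a polynomial ring over $\overline F$. Fix a monomial order. The \emph{leading exponent} of a nonzero operator is that of the reduction of a scalar multiple of norm one. Let $B\subset\Z_{\ge0}^m\times\Z_{\ge0}$ be the set of exponents which are not leading exponents of elements of $J$. It is stable under decreasing any coordinate. The $\mathbf e_{\beta,j}$ with $(\beta,j)\in B$ are linearly independent modulo $J$. By successive approximation they span a dense subspace of the finite dimensional space $\cD_p/J$. Therefore
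\begin{equation}\label{eq:B}
\dim\cK=\#B.
\end{equation}

\begin{lemma}\label{lem:exponents}
The set $B$ omits an exponent $(\beta',j')$ with $|\beta'|+j'\le C_0$, and an exponent $(\beta'',0)$ with $|\beta''|\le C_2w$.
\end{lemma}

\begin{proof}
We have $|\pi(\delta)|_{p,p}\ge p^{-C_0}$, and $|\pi(\delta)|_{p^2,p^2}\le1$ by~\eqref{eq:bounded}. So the normalized reduction of $\pi(\delta)$ has total degree at most $C_0$. Take $(\beta',j')$ to be its leading exponent.

Now let $T\ge0$ be an integer such that $(\beta,0)\in B$ whenever $|\beta|\le T$. It suffices to prove $T+1\le C_2w$. Put
\[
B_T:=\{(\beta,j):|\beta|\le T,\ j\le a\},\qquad M:=\binom{T+m}{m}.
\]
Let $\cS$ be the $F$-span of the $\mathbf e_{\beta,j}$ with $(\beta,j)\in B_T$. It has dimension $wM$. Let $\Phi:\cS\to J$ send $u$ to $u\pi(\delta)$ with the terms of degree greater than $a$ in $\partial_0$ removed. We bound a maximal minor of $\Phi$ from both sides.

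\textbf{Lower bound.} Proposition~\ref{prop:det} gives $|\Phi(u)|_p\ge p^{-C_1w}|u|_p$ on $\cS$. If $u$ has degree at most $a-C_0$ in $\partial_0$, then the truncation does not affect the normalized reduction of $u\pi(\delta)$. So $|\Phi(u)|_p\ge p^{-C_0}|u|_p$ on a subspace of codimension at most $C_0M$. Hence the product of the singular values of $\Phi:\cS\to\Phi(\cS)$, over $F$, is at least $p^{-C_0(1+C_1)wM}$.

Let $B^*$ be the set of leading exponents of elements of $\Phi(\cS)$. It has $wM$ elements and is disjoint from $B$. The projection of $\Phi(\cS)$ to the coordinates in $B^*$ is an isometry. So the $B_T\times B^*$ minor $\mathfrak d$ of $\Phi$, in the basis $(\mathbf e_{\beta,j})$, satisfies
\[
|\mathfrak d|\ge p^{-C_0(1+C_1)wM}.
\]

\textbf{Upper bound.} Since $|\pi(\delta)|_{p^2,p}\le1$, the coefficient of $\mathbf e_{\beta^*,j^*}$ in $\Phi(\mathbf e_{\beta,j})$ has absolute value at most $p^{|\beta|-|\beta^*|}$. Every $(\beta^*,j^*)\in B^*\setminus B_T$ has $|\beta^*|\ge T+1$, because $j^*\le a$. The set $B_T\setminus B^*$ has the same cardinality as $B^*\setminus B_T$, and contains all $(\beta,0)$ with $|\beta|\le T$. Thus
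\[
-\log_p|\mathfrak d|\ \ge\ \sum_{B^*}|\beta^*|-\sum_{B_T}|\beta|\ \ge\ \sum_{|\beta|\le T}(T+1-|\beta|)=\frac{T+m+1}{m+1}\,M.
\]
Comparing the two bounds, we may take $C_2:=(m+1)C_0(1+C_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Given $\lambda$, choose $\alpha$ so that $a$ is the smallest label. There are only $g$ possibilities, so constants may depend on $\alpha$. Let $\omega$ be the fundamental weight attached to $\alpha$. Then $V_\omega$ contains $1$ and $y$.

The sum of the other fundamental weights defines an ample line bundle on $\mathbf P\backslash\Sp_{2g}$, and the big cell is the nonvanishing locus of its section $1$. So for a fixed multiple $\mu$ of this sum, $V_\mu$ contains $1,x_1,\dots,x_m$. We may assume that $\lambda-\mu$ is dominant, for otherwise $\ell(\lambda)$ is bounded and there is nothing to prove. We shall use that the product of elements of $V_{\lambda'}$ and $V_{\lambda''}$ lies in $V_{\lambda'+\lambda''}$.

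Let $\varrho$ be the half sum of the positive roots. Weyl's formula gives
\[
\frac{d_{\lambda-\mu}}{d_\lambda}=\prod_{\sigma>0}\Big(1-\frac{\langle\mu,\sigma^\vee\rangle}{\langle\lambda+\varrho,\sigma^\vee\rangle}\Big).
\]
The factor for $\sigma=\alpha$ is $1$, and every other denominator is at least $1+\ell(\lambda)$. Let $f_i(\lambda)$ be the dimension of the restriction of $F\otimes V_\lambda$ to the hyperplane $X_i=x_i$. Restriction kills $(X_i-x_i)(F\otimes V_{\lambda-\mu})$, so
\begin{equation}\label{eq:codim1}
f_i(\lambda)\le d_\lambda-d_{\lambda-\mu}\ll\frac{d_\lambda}{1+\ell(\lambda)}.
\end{equation}

Next, let $f_i'$ be the dimension of the restriction of $F\otimes V_\lambda$ to $\{X_i=x_i,\ Y=y\}$. Choose $f_i'$ polynomials with independent restrictions, and multiply them by $(Y-y)^j$ for $0\le j\le a$. The products lie in $F\otimes V_{\lambda+a\omega}$, and they are independent on $X_i=x_i$. Apply~\eqref{eq:codim1} to $\lambda+a\omega$. Its labels away from $\alpha$ are those of $\lambda$, and $d_{\lambda+a\omega}\le2^{g^2}d_\lambda$. We obtain
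\begin{equation}\label{eq:codim2}
wf_i'\le f_i(\lambda+a\omega)\ll\frac{d_\lambda}{1+\ell(\lambda)}.
\end{equation}

The functionals indexed by $B$ are linearly independent on $F\otimes V_\lambda$. Those with $\beta_i=0$ factor through the first restriction, so there are at most $f_i(\lambda)$ of them. Likewise, there are at most $f_i'$ with $\beta_i=j=0$.

By Lemma~\ref{lem:exponents}, each $(\beta,j)\in B$ satisfies one of two conditions: either $\beta_i<\beta_i'$ for some $i$, or else $j<j'$ and $\beta_i<\beta_i''$ for some $i$. Since $B$ is stable under decreasing coordinates, \eqref{eq:B}, \eqref{eq:codim1} and~\eqref{eq:codim2} give
\[
\dim\cK\le\sum_i\beta_i'f_i(\lambda)+j'\sum_i\beta_i''f_i'\le C_0\max_if_i(\lambda)+C_0C_2\,w\max_if_i'\ll\frac{d_\lambda}{1+\ell(\lambda)}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:limit}
To discard a second small label, one would replace $\mathbb P^1$ by a fibre of dimension at least two. The number of uncontrolled singular values can then grow with $\lambda$. The integrality argument at the end of Proposition~\ref{prop:det} would no longer apply at a level independent of $\lambda$.
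\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:main-proof}
Restriction from $G_{K,\Sigma}$ to $G_{K',\Sigma}$ is injective on cohomology with $\Qp$-coefficients, so we may work over $K'$. The multiplier of $\rho$ is cyclotomic, so $V_{\lambda,s}=V_{\lambda,s-2k}(k)$ for every integer $k$.

Apply Proposition~\ref{prop:reduction} to $\Gamma=\rho(G_{K',\Sigma})$, with $k=2$ and $W=V_{\lambda,s-4}$. This gives
\[
\dim H^2(G_{K',\Sigma},V_{\lambda,s})\le\sum_i\dim\Ker\delta_i(s-4)|_{V_\lambda}.
\]
Lemma~\ref{lem:central} and Theorem~\ref{thm:kernel} now yield the required bound, uniformly for $s$ outside a finite set $E$.

Suppose that $E$ contains $s=2k$ with $k\ge2$. The representations $V_{\lambda,0}$ are trivial on $Z$. We may therefore apply Proposition~\ref{prop:reduction} to the projection of $\Gamma$ to $H$, with this $k$ and $W=V_{\lambda,0}$. After division by a power of $p$, each resulting operator satisfies the hypothesis of Theorem~\ref{thm:kernel} for some $H'$. So the bound holds for this $s$ too. Removing these finitely many weights from $E$ completes the proof.\qed

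\section{Optimality and the fundamental group via character estimates}\label{sec:characters}
This section has two parts.
\begin{enumerate}
\item In \S\ref{ssec:optimal} we give lower bounds matching~\eqref{eq:optimal}.
\item In \S\ref{ssec:Ln} we prove Theorem~\ref{thm:Ln}.
\end{enumerate}
Both use the following standard identity, obtained by taking the trace of the Casimir element. For $h\in\mathbb R^g$,
\begin{equation}\label{eq:casimir}
\frac1{d_\lambda}\sum_\eta\langle\eta,h\rangle^2=\frac{\langle\lambda,\lambda+2\varrho\rangle}{D}\,\|h\|^2\ge\frac{\|\lambda\|^2\|h\|^2}{D},
\end{equation}
where $\eta\in\Z^g$ runs over the weights of $V_\lambda$ with multiplicity.

\subsection{Lower bounds}\label{ssec:optimal}
\begin{proposition}\label{prop:optimal}
Let $\rho=\Qp(1)^g\oplus\Qp^g$, and suppose that $\Sigma$ contains at least two finite places. For every $\lambda$ there is an $s$ with $|s-2|\ge\|\lambda\|/\sqrt{2D}$ and
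\[
\dim H^2(G_{K,\Sigma},V_{\lambda,s})\gg_g\frac{d_\lambda}{1+\|\lambda\|}.
\]
\end{proposition}

\begin{proof}
For a weight $\eta$, put $n(\eta):=\sum_i\eta_i$. The $\eta$-weight space of $V_{\lambda,s}$ is a sum of copies of $\Qp((s+n(\eta))/2)$. We have $n(\eta)^2\le g\|\lambda\|^2$. So~\eqref{eq:casimir} shows that at least $d_\lambda/(2D)$ of the weights satisfy $n(\eta)^2\ge g\|\lambda\|^2/(2D)$. As $n(\eta)$ takes $O_g(1+\|\lambda\|)$ values, some value $n$ in this range occurs $\gg_gd_\lambda/(1+\|\lambda\|)$ times. Take $s=2-n$. Then $V_{\lambda,s}$ has that many direct summands $\Qp(1)$. By class field theory, $\dim H^2(G_{K,\Sigma},\Qp(1))$ is one less than the number of finite places in $\Sigma$.
\end{proof}

\begin{remark}\label{rem:abelian}
Tate modules reach the same order of magnitude in weight $s=2$. Take the $g$-th power of an elliptic curve, and let $\Sigma$ contain a place $v\nmid p$ of good reduction. As $\Sigma$ has a second finite place, the Poitou--Tate sequence and local duality give
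\[
\dim H^2(G_{K,\Sigma},V_{\lambda,2})\ge\dim H^0(K_v,V_{\lambda,0}).
\]
Galois acts on $V_{\lambda,0}$ through an algebraic representation of $\mathrm{PGL}_2$. Its irreducible summands have dimension at most $1+\sum\lambda_i$, and each contains a nonzero vector fixed by Frobenius at $v$. So the right-hand side is $\gg_gd_\lambda/(1+\|\lambda\|)$. We do not claim that Tate modules attain this order for infinitely many $s$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:Ln}}\label{ssec:Ln}
Let $\rho$ be the Tate module of the Jacobian of $C$. Then $L_n=\bigoplus_\lambda V_{\lambda,n}^{\oplus m_n(\lambda)}$, where the multiplicities depend only on $g$. Let $\chi_n$ and $\chi_\lambda$ be the characters of $L_n$ and $V_\lambda$, as functions on $\Sp_{2g}(\mathbb C)$. Filip's formula~\cite[Proposition~4.4]{Fi} reads
\[
\chi_n(u)=\frac1n\sum_{e\mid n}\mu_{\mathrm{Mob}}(e)\,P_{n/e}(\operatorname{tr}u^e),
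\]
where $\mu_{\mathrm{Mob}}$ is the M\"obius function and $P_d(z+z^{-1})=z^d+z^{-d}$. We use two consequences proved in~\cite[\S4.1]{Ze}. With $\kappa:=g+\sqrt{g^2-1}$,
\begin{equation}\label{eq:mult-bound}
b_n\sim\kappa^n/n,\qquad m_n(\lambda)\ll d_\lambda\,b_n\,n^{-D/2}.
\end{equation}
Let $\mathbb P$ be the probability measure giving $\lambda$ the mass $m_n(\lambda)d_\lambda/b_n$, and let $\mathbb E$ be the corresponding expectation. We may discard the finitely many $n\in E$. By Theorem~\ref{thm:main}, it then suffices to prove that $\mathbb E[(1+\ell(\lambda))^{-1}]\ll n^{-1/2}$.

\textbf{Large weights.} Let $u$ be the torus element with coordinates $(\exp(n^{-1/2}),1,\dots,1)$. Then $\operatorname{tr}u=2g+O(1/n)$, so $P_n(\operatorname{tr}u)\ll\kappa^n$. For $e\ge2$ we have $\operatorname{tr}u^e\le2g\exp(e/\sqrt n)$, and hence
\[
P_{n/e}(\operatorname{tr}u^e)\le(2g)^{n/2}\exp(\sqrt n).
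\]
Since $\sqrt{2g}<\kappa$, we conclude that $\chi_n(u)\ll b_n$. On the other hand, $t\mapsto\cosh\sqrt t$ is convex, so~\eqref{eq:casimir} gives
\[
\chi_\lambda(u)=\sum_\eta\cosh(\eta_1/\sqrt n)\ge d_\lambda\cosh\big(\|\lambda\|/\sqrt{Dn}\big).
\]
Therefore $\mathbb P(\|\lambda\|\ge R\sqrt n)\ll\exp(-R/\sqrt D)$ for all $R\ge1$.

\textbf{Weights near a wall.} Let $0<\theta\le1$. There are $O((R\sqrt n)^{g-1}\theta\sqrt n)$ dominant weights with $\|\lambda\|\le R\sqrt n$ and $1+\ell(\lambda)\le\theta\sqrt n$. By Weyl's formula, each has $d_\lambda\ll(R\sqrt n)^{g^2-1}\theta\sqrt n$. By~\eqref{eq:mult-bound}, their total mass is $O(R^D\theta^3)$. Taking $R=\theta^{-1/D}$, we obtain
\[
\mathbb P\big(1+\ell(\lambda)\le\theta\sqrt n\big)\ll\theta^2.
\]
A dyadic decomposition now gives
\[
\mathbb E\Big[\frac1{1+\ell(\lambda)}\Big]\le\frac1{\sqrt n}\Big(1+\sum_{i\ge0}2^{i+1}\,\mathbb P\big(1+\ell(\lambda)\le2^{-i}\sqrt n\big)\Big)\ll\frac1{\sqrt n},
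\]
as required.\qed

\end{document}
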